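\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,url}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NSPACE}{\ensuremath{\mathsf{NSPACE}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fs}{\mathbf s}
\newcommand{\fr}{\mathbf r}
\newcommand{\fo}{\mathbf o}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Equations in hyperbolic groups: a short proof]{A short proof that solution sets in hyperbolic groups are EDT0L in PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ciobanu and Elder that the shortlex solutions of a system of equations and inequations in a hyperbolic group form an EDT0L language with a specification computable in polynomial space. The system is reduced directly to ordinary word equations with regular constraints, by one argument that applies with or without torsion. The canonical representatives of Rips and Sela are replaced by a threshold on visual metrics, and the passage through virtually free groups is replaced by a sorting rule.

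The reduction has linear size, so the space bounds $\NSPACE(n^2\log n)$ for torsion-free groups and $\NSPACE(n^4\log n)$ for groups with torsion both improve to $\NSPACE(n\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's hyperbolic groups \cite{Gromov} resemble free groups at large scale, and many algorithms for free groups extend to them. Solving equations is among the harder cases. A solution in a free group can be read off from exact coincidences between words, whereas the sides of a triangle in a hyperbolic group only run close to one another.

Equations in free groups were shown to be decidable by Makanin \cite{Makanin}. Building on the compression methods of Plandowski \cite{Plandowski} and Je\.z \cite{Jez}, Ciobanu, Diekert and Elder \cite{CDE15,CDE16} proved that solution sets in free groups and free monoids are EDT0L languages, computable in $\NSPACE(n\log n)$. Rips and Sela \cite{RS} reduced equations in torsion-free hyperbolic groups to free groups by constructing \emph{canonical representatives}. Dahmani and Guirardel \cite{DG} allowed torsion by lifting to a virtually free group, where one has to solve \emph{twisted} word equations. Diekert and Elder \cite{DE} extended the compression method to such equations.

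Ciobanu and Elder \cite{CE19,CE21} combined all of these results to show that solution sets in hyperbolic groups are EDT0L. Their space bound is $\NSPACE(n^2\log n)$ in the torsion-free case and $\NSPACE(n^4\log n)$ in general \cite[Theorems 1 and 2]{CE19}. We prove the following statement, which contains both theorems.

\begin{theorem}\label{thm:main}
Fix a hyperbolic group $G$, with or without torsion, and a finite symmetric generating set $S$. For every system $\Phi$ of equations and inequations over $G$, the solutions of $\Phi$, written as tuples of shortlex geodesic words over $S$, form an EDT0L language. A specification of this language can be printed in $\NSPACE(n\log n)$, where $n$ is the size of $\Phi$.
\end{theorem}

The one substantial result we quote is the free monoid theorem of \cite{CDE15} (Theorem~\ref{thm:CDE} below), whose free group version is also an input to \cite{CE19}. Beyond it we need two textbook facts about hyperbolic groups: shortlex geodesics form a regular language, and the word problem is solvable in linear space. No result of \cite{RS,DG,DE,CE19,CE21} is assumed. The proof has no use for Rips complexes, twisted equations, languages of quasigeodesics, ET0L languages or the copying lemma.

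Several ideas are borrowed. Rips and Sela \cite{RS} introduced the plan of thickening geodesics to cylinders, choosing a parameter to suit a given solution, and slicing cylinders by counting points on either side; see also Delzant \cite{Delzant}. Our slices are a variant of theirs. The final enumeration of systems follows \cite{CE19}, and our automata are word-difference automata in the sense of \cite{WP}.

Two steps appear to be new. The first is to define cylinders by a threshold on Gromov's visual metrics, so that their stability follows from the triangle inequality. The exponential decay behind this is akin to that in Mineyev's bicombing \cite{Mineyev}, which Lazarovich \cite{Laz} has used in place of canonical representatives. Cylinders that are stable for all triangles at once are known for cubulated \cite{LS} and for residually finite \cite{PSZ} hyperbolic groups; we need stability only on average, and obtain it for every hyperbolic group. The second step is an encoding of slices that removes the twisting caused by torsion. It was suggested by move-to-front coding \cite{BSTW} and the positional Burrows--Wheeler transform \cite{Durbin}.

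Section~\ref{sec:notation} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:EDT0L} contains what we need about EDT0L languages. Section~\ref{sec:hyp} constructs cylinders and slices, Section~\ref{sec:words} encodes them as words, and Section~\ref{sec:reduction} proves Theorem~\ref{thm:main}. The appendices give proofs of three standard lemmas.

\section{Notation for equations and solution sets}\label{sec:notation}

The group $G$ and the ordered generating set $S$ are fixed throughout. Constants, including those implicit in $O(\cdot)$, depend only on $(G,S)$.

A \emph{system} $\Phi$ in the variables $X_1,\dots,X_m$ is a finite list of conditions $\varphi=1$ and $\varphi\neq1$, where each $\varphi$ is a word over $S\cup\{X_1^{\pm1},\dots,X_m^{\pm1}\}$. Coefficients from $G$ are thus spelled in the generators. The \emph{size} $n$ of $\Phi$ is the total length of these words, and we assume $m\leq n$. The language in Theorem~\ref{thm:main} is
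\[
\Sol(\Phi)=\{w_1\#\cdots\#w_m \mid \text{each $w_i\in S^*$ is shortlex and $(w_1,\dots,w_m)$ solves $\Phi$ in $G$}\}.
\]

Let $A$ be a finite alphabet with an involution $e\mapsto\bar e$, possibly with fixed points, extended to words by $\overline{uv}=\bar v\bar u$. A \emph{word equation} is an equality between two words in letters of $A$, variables $X$ and their formal images $\overline X$. A solution assigns words in $A^*$ to the variables, compatibly with the involution, so that the two sides become identical. A \emph{regular constraint} requires the value of a variable to lie in a given regular language.

\section{Overview of the proof}\label{sec:overview}

Every triangle in $G$ has an approximate centre. Cutting at the centre reduces $\Phi$ to equations $Z=XY$ whose solutions involve only bounded cancellation. In a free group we could now pass to reduced words. In $G$ we look for words $W(g)$ over a fixed alphabet such that $W(g^{-1})=\overline{W(g)}$, and such that $W(gg')$ differs from $W(g)W(g')$ by a few edits whenever there is little cancellation in $gg'$. The steps are as follows.
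\begin{enumerate}
\item For a threshold $t$, the cylinder of a pair $(x,y)$ consists of the points from which $x$ and $y$ are seen at visual distance at least $t$. Moving $y$ further away changes this distance by an exponentially small amount. So for most $t$ the cylinder changes only near its end.
\item We cut each cylinder into a sequence of small sets, called slices.
\item We record the position of each slice relative to a base point of a neighbouring slice. Torsion prevents a canonical choice of base points. However, a sorting rule gives records that are independent of the initial choice, apart from boundedly many letters. This defines words $W_t(g)$.
\item For each solution of $\Phi$ there is a $t$ for which all equations together need only $O(n)$ edits. We enumerate the possible edits. Each choice gives a system of word equations of size $O(n)$, and regular constraints ensure that the edits preserve group elements.
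\item We solve these word equations, and a finite transducer rewrites the solutions in shortlex form.
\end{enumerate}
The threshold is used only to prove that no solution is missed. The algorithm never computes it.

\section{EDT0L in \PSPACE}\label{sec:EDT0L}

\subsection{Specifications}

A \emph{table} over an alphabet $C$ is an endomorphism of $C^*$. Following Asveld \cite{Asveld}, a \emph{specification} of an \emph{EDT0L language} $\mathcal L\subseteq\Gamma^*$ consists of a finite alphabet $C\supseteq\Gamma$, a start symbol $c_0\in C$, and a finite automaton whose edges are labelled by tables. The language $\mathcal L$ is the set of words in $\Gamma^*$ of the form $h_k(\cdots h_1(c_0))$, where $h_1,\dots,h_k$ label an accepting path.

As in \cite{CE19}, a specification is printed on a write-only tape, and only the work tape counts towards the space bound. A specification produced from an input of size $n$ is \emph{compact} if $|C|\in O(n)$, the name of each node takes $O(n\log n)$ bits, and the images of the letters under each table have total length $O(n)$. A single edge then fits in space $O(n\log n)$. The automaton can be trimmed within the same bound, since nondeterministic space is closed under complement.

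\begin{theorem}[{\cite[Theorem 2]{CDE15}}]\label{thm:CDE}
Fix a finite alphabet $A$ with involution and a finite family of regular languages over $A$. There is an $\NSPACE(n\log n)$ algorithm for the following task. The input is a system $\Psi$ of word equations with constraints from the family, of total size $n$, and a list $X_1,\dots,X_m$ of some of its variables. The output is a compact EDT0L specification of
\[
\Sol(\Psi)=\{w_1\#\cdots\#w_m\mid X_i\mapsto w_i \text{ extends to a solution of }\Psi\}.
\]
\end{theorem}

This is the case of the cited theorem in which the free product has a single factor, a free monoid with involution; see also \cite{DJKT}. Constraints are given there by a morphism to a finite monoid with involution, and one fixed morphism recognises our whole family. Compactness is part of the construction, whose alphabet has $O(n)$ letters and whose nodes are equations of length $O(n)$.

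\subsection{A closure property}

A \emph{transducer} is a finite automaton with one initial state, each of whose transitions reads one input letter and writes an output word. It is \emph{functional} if accepting paths with the same input have the same output. It then computes a partial function $\tau$. The preimage under $\tau$ of a regular language is regular, by the product construction.

\begin{lemma}\label{lem:transducer}
Let $\tau$ be computed by a fixed functional transducer. If a compact EDT0L specification of $\mathcal L$ can be printed in $\NSPACE(n\log n)$, then so can one of $\tau(\mathcal L)$.
\end{lemma}

The proof is the usual annotation of letters by pairs of states; see Appendix~\ref{app:EDT0L}.

\section{Hyperbolic groups}\label{sec:hyp}

\subsection{Definitions}

Let $d$ be the word metric on $G$, and let $(x|y)_u=\frac12(d(x,u)+d(u,y)-d(x,y))$ be the Gromov product. Hyperbolicity means that there is an integer $\delta\geq1$ with
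\begin{equation}\label{eq:hyp}
(x|z)_u\geq\min\{(x|y)_u,(y|z)_u\}-\delta
\end{equation}
for all $x,y,z,u\in G$. An equivalent form is
\begin{equation}\label{eq:four}
d(u,v)+d(x,y)\leq\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}+2\delta.
\end{equation}
The shortlex geodesics over $S$ form a regular language \cite{WP}, and Dehn's algorithm solves the word problem in linear space \cite[Chapter III.$\Gamma$]{BH}. Put
\[
L=20\delta,\qquad D=51\delta,
\]
and let $N$ be the number of elements in a ball of radius $D$.

The next two lemmas are classical \cite[Chapter III.H]{BH}, and are proved with our constants in Appendix~\ref{app:hyp}.

\begin{lemma}[Centres]\label{lem:centre}
For all $x,y,z\in G$ there is $c\in G$ such that $(x|y)_c$, $(y|z)_c$ and $(x|z)_c$ are at most $2\delta$.
\end{lemma}

Put $q_u(x,y)=2^{-(x|y)_u/(2\delta)}$. The \emph{visual distance} $\rho_u(x,y)$ is the infimum of $\sum_{i=1}^k q_u(x_{i-1},x_i)$ over all sequences $x=x_0,\dots,x_k=y$ in $G$ with $k\geq1$. By construction $\rho_u$ is symmetric and satisfies the triangle inequality, and $\rho_{gu}(gx,gy)=\rho_u(x,y)$.

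\begin{lemma}[Visual distance]\label{lem:visual}
We have $\frac12q_u\leq\rho_u\leq q_u$.
\end{lemma}

\subsection{Cylinders}

\begin{definition}
For $t\in[\frac14,\frac12]$, the \emph{cylinder} of $x,y\in G$ is
\[
C_t(x,y)=\{u\in G\mid\rho_u(x,y)\geq t\}.
\]
\end{definition}

Cylinders are symmetric in $x,y$ and equivariant under left multiplication. In the rest of this section we write $|u|=d(x,u)$.

By Lemma~\ref{lem:visual}, $C_t(x,y)$ contains the vertices of every geodesic from $x$ to $y$, and each of its points satisfies $(x|y)_u\leq4\delta$. That is,
\begin{equation}\label{eq:near}
|y|\leq|u|+d(u,y)\leq|y|+8\delta\qquad\text{for }u\in C_t(x,y).
\end{equation}
Substituting in \eqref{eq:four} gives
\begin{equation}\label{eq:thin}
d(u,v)\leq\bigl||u|-|v|\bigr|+10\delta\qquad\text{for }u,v\in C_t(x,y).
\end{equation}
In particular, the cylinder is finite and has at most $N$ points at each distance from $x$.

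Call a triple $(x,y,z)$ \emph{aligned} if $(x|z)_y\leq2\delta$. Its \emph{defect} $R_t(x,y,z)$ is the least integer $R\geq0$ such that $C_t(x,y)$ and $C_t(x,z)$ contain the same points $u$ with $|u|\leq|y|-R$.

\begin{lemma}[Stability on average]\label{lem:average}
There is a constant $K$ such that every aligned triple satisfies $\int_{1/4}^{1/2}R_t(x,y,z)\,dt\leq K$.
\end{lemma}

\begin{proof}
Let $|u|=|y|-j$ with $j\geq0$. Then $d(u,y)\geq j$, and alignment gives $d(u,z)\geq|z|-|u|\geq j+d(y,z)-4\delta$. Hence $(y|z)_u\geq j-2\delta$, and
\[
|\rho_u(x,y)-\rho_u(x,z)|\leq\rho_u(y,z)\leq2^{1-j/(2\delta)}.
\]
So the thresholds $t$ for which $u$ lies in exactly one of the two cylinders form an interval of length at most $2^{1-j/(2\delta)}$. This interval is empty unless $u\in C_{1/4}(x,y)\cup C_{1/4}(x,z)$, which leaves at most $2N$ points $u$ for each $j$. If $R_t(x,y,z)=j+1$, then $t$ lies in the interval of one of these points. We may therefore take $K=\sum_{j\geq0}2N(j+1)2^{1-j/(2\delta)}$.
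\end{proof}

\subsection{Slices}

A \emph{chain} from $x$ to $y$ is a sequence $(\Sigma_0,\dots,\Sigma_k)$ of nonempty subsets of $G$, called its \emph{terms}, such that $\Sigma_0=\{x\}$, $\Sigma_k=\{y\}$, and each $\Sigma_{i-1}\cup\Sigma_i$ has diameter at most $D$. A chain from $x$ to $y$ and a chain from $y$ to $z$ are concatenated by identifying their common term $\{y\}$.

\begin{definition}
The \emph{height} of $u\in C_t(x,y)$ is
\[
\eta(u)=\sum_{v\in C_t(x,y),\ d(u,v)>L}\sgn(|u|-|v|).
\]
The nonempty level sets of $\eta$ are the \emph{slices}. The sequence $\sigma_t(x,y)$ consists of $\{x\}$, then the slices in order of increasing height, then $\{y\}$.
\end{definition}

For $u,u'\in C_t(x,y)$ we have
\begin{equation}\label{eq:mono}
|u'|>|u|+L\quad\Longrightarrow\quad\eta(u')>\eta(u).
\end{equation}
Indeed, a point $v$ contributes $1$ to $\eta(u')$ if $|v|\leq|u|$, and contributes $-1$ to $\eta(u)$ if $|v|\geq|u'|$. Any other point contributes at least $0$ to $\eta(u')$ and at most $0$ to $\eta(u)$. So every point contributes at least as much to $\eta(u')$ as to $\eta(u)$, and $v=u$ contributes more.

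\begin{lemma}\label{lem:chain}
Write $\sigma_t(x,y)=(\Sigma_0,\dots,\Sigma_k)$.
\begin{enumerate}[(i)]
\item If $u\in\Sigma_i$ and $v\in\Sigma_j$ with $i\leq j$, then $|u|\leq|v|+L$.
\item The sequence $\sigma_t(x,y)$ is a chain.
\item Its reverse is $\sigma_t(y,x)$, and $\sigma_t(gx,gy)=g\sigma_t(x,y)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is trivial if $i=0$, follows from \eqref{eq:near} if $j=k$, and otherwise follows from \eqref{eq:mono}.

(ii) Let $u\in\Sigma_{i-1}$ and $v\in\Sigma_i$, and suppose $|v|>|u|+2L+1$. As $|v|\leq|y|+8\delta$, a geodesic from $x$ to $y$ has a vertex $u'$ with $|u'|=|u|+L+1$. By \eqref{eq:mono}, the slice of $u'$ lies strictly between $\Sigma_{i-1}$ and $\Sigma_i$, which is absurd. Together with (i), this shows that $|\cdot|$ varies by at most $2L+1$ on $\Sigma_{i-1}\cup\Sigma_i$. By \eqref{eq:thin} the diameter is at most $2L+1+10\delta\leq D$.

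(iii) If $d(u,v)>L$, then $\bigl||u|-|v|\bigr|>10\delta$ by \eqref{eq:thin}. By \eqref{eq:near}, the numbers $|u|-|v|$ and $d(y,u)-d(y,v)$ then have opposite signs. So exchanging $x$ and $y$ negates $\eta$. Equivariance is clear.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $(x,y,z)$ be aligned, and put $R=R_t(x,y,z)$ and $R'=R_t(z,y,x)$. Let $\sigma=\sigma_t(x,z)$, and let $\sigma'$ be the concatenation of $\sigma_t(x,y)$ and $\sigma_t(y,z)$. Then, as sequences of sets,
\[
\sigma=\alpha\gamma\beta\quad\text{and}\quad\sigma'=\alpha\gamma'\beta,
\]
where $\alpha,\beta$ are nonempty and $\gamma,\gamma'$ have $O(1+R+R')$ terms.
\end{proposition}

\begin{proof}
Put $r=|y|-R$, so that $C_t(x,z)$ and $C_t(x,y)$ agree where $|u|\leq r$. Let $\eta$ and $\eta'$ be their height functions. If $|u|\leq r-L$, then every $v$ with $|v|>r$ contributes $-1$ to the height of $u$, in whichever cylinder contains $v$. Hence $\eta-\eta'$ is constant on the common points with $|u|\leq r-L$.

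If $r<2L$, let $\alpha$ be the single term $\{x\}$. Otherwise let $u_0$ maximise $\eta$, equivalently $\eta'$, among the common points with $|u|\leq r-2L$. By \eqref{eq:mono}, the sets $\{\eta\leq\eta(u_0)\}$ and $\{\eta'\leq\eta'(u_0)\}$ lie in the region $|u|\leq r-L$. They therefore coincide and are sliced in the same way. Let $\alpha$ be $\{x\}$ followed by these slices.

In both cases $\alpha$ is an initial segment of $\sigma_t(x,z)$ and of $\sigma_t(x,y)$. Its slices lie in the region $|u|\leq|y|-L$, and cover all points of either cylinder with $|u|\leq|y|-R-2L$. Symmetrically, $\sigma_t(x,z)$ and $\sigma_t(y,z)$ have a common final segment $\beta$. Its slices lie in the region $d(u,z)\leq d(y,z)-L$, and cover all points of either cylinder with $d(u,z)\leq d(y,z)-R'-2L$. The two regions are disjoint because $|y|+d(y,z)-2L<|z|$, so $\alpha$ and $\beta$ do not overlap.

By \eqref{eq:near}, a point of $C_t(x,z)$ outside the slices of $\alpha$ and $\beta$ satisfies
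\[
|y|-R-2L<|u|<|y|+R'+2L+8\delta.
\]
There are $O(1+R+R')$ such points, which bounds the length of $\gamma$. A point of $C_t(x,y)$ outside the slices of $\alpha$ satisfies $|y|-R-2L<|u|\leq|y|+8\delta$, and the symmetric statement holds for $C_t(y,z)$ and $\beta$. This bounds the length of $\gamma'$.
\end{proof}

\section{From chains to words}\label{sec:words}

\subsection{Frames}

A \emph{frame} is a nonempty subset of $G$ of diameter at most $D$, together with a total order on it. We write $\min\fs$ for the least point of a frame $\fs$, and $\fo$ for the frame $\{1\}$. The group $G$ acts on frames by left multiplication, with finitely many orbits.

Fix a total order on the nonempty finite subsets of $G$, and fix an element $\mu(V)$ of each such subset $V$. Let $\fs$ be a frame on a set $\Sigma$, and let $\Sigma'$ be another nonempty set of diameter at most $D$. For $p\in\Sigma'$, define the \emph{view} of $p$ to be the set $p^{-1}\Sigma$, and the \emph{parent} of $p$ to be the point $p\,\mu(p^{-1}\Sigma)\in\Sigma$.

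Sort the points of $\Sigma'$ by their views, and break ties by the order of their parents in $\fs$. Distinct points with the same view have distinct parents, so this defines a frame $\fs*\Sigma'$ on $\Sigma'$. Clearly $g(\fs*\Sigma')=(g\fs)*(g\Sigma')$.

The following lemma is the only place where torsion needs attention.

\begin{lemma}[Sorting]\label{lem:sort}
Let $\Sigma_0,\dots,\Sigma_k$ be nonempty sets of diameter at most $D$, and let $\fs_0,\fs_0'$ be frames on $\Sigma_0$. Put $\fs_i=\fs_{i-1}*\Sigma_i$ and $\fs'_i=\fs'_{i-1}*\Sigma_i$. Then
\[
(\min\fs_i)^{-1}\Sigma_{i+1}=(\min\fs'_i)^{-1}\Sigma_{i+1}
\]
for all but at most $2N$ of the indices $0\leq i<k$.
\end{lemma}

\begin{proof}
Let $H_i$ be the group of all $g\in G$ with $g\Sigma_j=\Sigma_j$ for every $j\leq i$. These groups decrease with $i$, and $|H_0|\leq N$ because $H_0$ acts freely on $\Sigma_0$.

We claim that if $i\geq1$ and the points $p,gp\in\Sigma_i$ are ordered differently by $\fs_i$ and $\fs'_i$, then $g\in H_{i-1}$. The two points must have the same view, so $g\Sigma_{i-1}=\Sigma_{i-1}$. Their parents then have the form $p',gp'$, and are ordered differently by $\fs_{i-1}$ and $\fs'_{i-1}$. The claim follows by induction on $i$.

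The two least points of $\Sigma_i$ are equal or are ordered differently, so for $i\geq1$ we have $\min\fs'_i=g\min\fs_i$ with $g\in H_{i-1}$. If $H_{i-1}=H_{i+1}$, then $g$ preserves $\Sigma_{i+1}$ and the stated equality holds. This leaves $i=0$ and at most $2(N-1)$ other indices.
\end{proof}

\subsection{Codes}

Let $B$ be the set of nonempty subsets of diameter at most $D$ of the ball of radius $D$ about $1$. Our alphabet is $A=B\times B$, with involution $\overline{(a,b)}=(b,a)$. The monoid $A^*$ acts on frames on the right by
\[
\fs\cdot(a,b)=\fs*\bigl((\min\fs)\,a\bigr),
\]
and this action commutes with that of $G$. A word $w\in A^*$ \emph{represents} $g\in G$ if $\fo\cdot w=g\fo$. A word represents at most one element. If $w$ and $w'$ represent $g$ and $g'$, then $ww'$ represents $gg'$.

Given a chain $\sigma=(\Sigma_0,\dots,\Sigma_k)$ from $x$ to $y$, we sort its terms in both directions:
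\[
\fs_0=x\fo,\quad\fs_i=\fs_{i-1}*\Sigma_i,\qquad\qquad\fr_k=y\fo,\quad\fr_{i-1}=\fr_i*\Sigma_{i-1}.
\]
The \emph{code} of $\sigma$ is $W(\sigma)=e_1\cdots e_k$, where
\[
e_i=\bigl((\min\fs_{i-1})^{-1}\Sigma_i,\ (\min\fr_i)^{-1}\Sigma_{i-1}\bigr)\in A.
\]
By construction,
\begin{equation}\label{eq:run}
\fs_{i-1}\cdot e_i=\fs_i\quad\text{and}\quad\fr_i\cdot\bar e_i=\fr_{i-1}.
\end{equation}
Translating a chain does not change its code, and reversing it applies the involution. Since a singleton carries only one frame, the code of a concatenation is the product of the codes.

Put $W_t(g)=W(\sigma_t(1,g))$. This word represents $g$, and Lemma~\ref{lem:chain}(iii) gives
\begin{equation}\label{eq:inv}
W_t(g^{-1})=\overline{W_t(g)}.
\end{equation}

\subsection{Automata for inverses, normal forms and products}

Square brackets will denote $G$-orbits of pairs. Let $\Omega$ be the finite set of orbits $[\fs,\fs']$ in which $\fs$ and $\fs'$ are frames on the same set, and let $\omega_*=[\fo,\fo]$. None of the automata below depends on $t$.

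\begin{lemma}[Inverses]\label{lem:inverse}
There is a regular language $I\subseteq A^*$, containing all codes, such that for each $w\in I$ the words $w$ and $\bar w$ represent mutually inverse elements of $G$.
\end{lemma}

\begin{proof}
Take $\Omega$ as the set of states, with $\omega_*$ initial and final. Include a transition labelled $e$ from $[\fs,\fr\cdot\bar e]$ to $[\fs\cdot e,\fr]$ whenever both orbits lie in $\Omega$. Codes are accepted, by \eqref{eq:run}. Conversely, an accepting path labelled $w=e_1\cdots e_k$ lifts to a sequence of pairs $(\fs_i,\fr_i)$ satisfying \eqref{eq:run}, starting at $(\fo,\fo)$ and ending at some $(g\fo,g\fo)$. Then $\fo\cdot w=g\fo$ and $g\fo\cdot\bar w=\fo$.
\end{proof}

\begin{lemma}[Normal forms]\label{lem:shortlex}
There is a functional transducer computing a partial function $\tau\colon A^*\to S^*$ with the following properties. Every $W_t(g)$ lies in the domain of $\tau$. Every $w$ in the domain represents an element of $G$, and $\tau(w)$ is the shortlex word for that element.
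\end{lemma}

\begin{proof}
Take as states the finitely many orbits $[\fs,v]$ with $v\in G$ and $d(\min\fs,v)\leq D$. The state $[\fo,1]$ is initial and final. For $e\in A$ and a word $f\in S^*$ of length at most $D$, include a transition from $[\fs,v]$ to $[\fs\cdot e,vf]$, reading $e$ and writing $f$, whenever both are states. The input and output of an accepting path represent the same element. Now take the product with an automaton checking that the output is shortlex. The result is functional.

To see that $W_t(g)$ is accepted, let $\fs_0,\dots,\fs_k$ be the frames used to define it. Put $p_i=\min\fs_i$, write $|\cdot|$ for distance from $1$, and let
\[
\nu_i=\min\{|g|,\ \max_{j\leq i}|p_j|\}.
\]
Then $\nu_0=0$, $\nu_k=|g|$ and $0\leq\nu_i-\nu_{i-1}\leq D$. By Lemma~\ref{lem:chain}(i) and \eqref{eq:near}, $\nu_i$ differs from $|p_i|$ by at most $L$. Let $v_i$ be the vertex at distance $\nu_i$ along the shortlex geodesic from $1$ to $g$. By \eqref{eq:thin} we have $d(p_i,v_i)\leq L+10\delta\leq D$, so the states $[\fs_i,v_i]$ give an accepting path.
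\end{proof}

For $\omega=[\fs,\fs']$ and $\omega'$ in $\Omega$ and words $b,c\in A^*$, write $\omega\xrightarrow{b,c}\omega'$ if $[\fs\cdot b,\fs'\cdot c]=\omega'$. The relations $\xrightarrow{e,e}$ for $e\in A$ make $\Omega$ a finite automaton. Let $E(\omega,\omega')$ be the regular language of labels of its paths from $\omega$ to $\omega'$.

\begin{definition}
A \emph{pattern} consists of words $b_1,c_1,\dots,b_k,c_k\in A^*$ and states $\omega_0,\omega'_0,\dots,\omega_k,\omega'_k\in\Omega$ such that
\[
\omega_0=\omega'_k=\omega_*\quad\text{and}\quad\omega'_{i-1}\xrightarrow{b_i,c_i}\omega_i\quad(1\leq i\leq k).
\]
Its \emph{size} is $k+1$ plus the total length of its words. A pair $(w,w')$ \emph{fits} the pattern if there are words $U_0,\dots,U_k$ with
\begin{equation}\label{eq:fit}
w=U_0b_1U_1\cdots b_kU_k,\qquad w'=U_0c_1U_1\cdots c_kU_k,\qquad U_i\in E(\omega_i,\omega'_i).
\end{equation}
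\end{definition}

Whether given data form a pattern can be checked in linear space. Indeed, store a frame as a word over $S$ for its least point, together with its orbit. Reading a letter updates the orbit and appends a word of bounded length. Each relation $\xrightarrow{b_i,c_i}$ thus reduces to one instance of the word problem, of linear length.

\begin{lemma}[Products]\label{lem:product}\leavevmode
\begin{enumerate}[(i)]
\item If $(w,w')$ fits a pattern, then $w$ and $w'$ represent the same element of $G$.
\item If $(1,g,gg')$ is aligned, then $\bigl(W_t(gg'),\,W_t(g)W_t(g')\bigr)$ fits a pattern of size $O\bigl(1+R_t(1,g,gg')+R_t(gg',g,1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Following the factors in \eqref{eq:fit} gives $[\fo\cdot w,\fo\cdot w']=\omega_*$.

(ii) The two words are the codes of the chains $\alpha\gamma\beta$ and $\alpha\gamma'\beta$ of Proposition~\ref{prop:stable}. Each letter belongs to a pair of consecutive terms. Apply Lemma~\ref{lem:sort} to $\alpha$, forwards for the first coordinates and backwards for the second. It shows that the letters belonging to $\alpha$ are the same in both codes, with at most $4N$ exceptions. The same holds for $\beta$.

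As the pairs $(b_i,c_i)$ take these exceptional pairs of letters, and also the pair of factors leading from the last term of $\alpha$ to the first term of $\beta$. What remains are common factors $U_i$. By \eqref{eq:run}, the prefixes of the two codes that end at a given term of $\alpha$ or $\beta$ send $\fo$ to two frames on that term. The orbits of these pairs of frames supply the states $\omega_i,\omega'_i$, and the paths showing that $U_i\in E(\omega_i,\omega'_i)$. The size bound follows from Proposition~\ref{prop:stable}.
\end{proof}

\section{Reduction from hyperbolic groups to free monoids}\label{sec:reduction}

Extend $\tau$ to tuples by $\tau(w_1\#\cdots\#w_m)=\tau(w_1)\#\cdots\#\tau(w_m)$. The extension is computed by the transducer of Lemma~\ref{lem:shortlex} with added transitions, reading and writing $\#$, from its final states to its initial state.

\begin{proposition}\label{prop:main}
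Given a system $\Phi$ of size $n$, one can list in space $O(n\log n)$ a finite family of systems $\Psi_\pi$ of word equations over $A$ such that
\[
\Sol(\Phi)=\tau\Bigl(\bigcup_\pi\Sol(\Psi_\pi)\Bigr).
\]
Each $\Psi_\pi$ has size $O(n)$ and has constraints from a fixed finite family of regular languages. Each index $\pi$ takes $O(n)$ bits.
\end{proposition}

\begin{proof}
\emph{1. Preprocessing.} Introduce a variable for each generator and for each prefix of each word in $\Phi$. This turns $\Phi$ into $O(n)$ conditions of the forms
\[
X=s\ \ (s\in S\cup\{1\}),\qquad X\neq1,\qquad Z=XY,
\]
where factors in a product may be inverses of variables. Next replace each equation $Z=XY$ by
\[
X=PQ,\qquad Y=Q^{-1}T,\qquad Z=PT,
\]
with new variables $P,Q,T$. Call the result $\Phi'$, and let $q\in O(n)$ be the number of its product equations.

Solutions of $\Phi'$ restrict to solutions of $\Phi$. Conversely, every solution of $\Phi$ extends to a solution of $\Phi'$ in which $(1,X,Z)$ is aligned for each product equation $Z=XY$ of $\Phi'$. To see this, at each replacement take $P$ to be a centre of $1,X,Z$ as in Lemma~\ref{lem:centre}, and put $Q=P^{-1}X$ and $T=P^{-1}Z$.

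\smallskip
\emph{2. The word equations.} Let $K'$ be a constant, to be fixed in Step 4. Let $\pi$ range over all ways of assigning a pattern to each product equation of $\Phi'$, with total size at most $K'q$. These assignments can be enumerated and checked in space $O(n)$. Regard the variables of $\Phi'$ as word variables, reading $X^{-1}$ as $\overline X$. The system $\Psi_\pi$ requires the following.
\begin{enumerate}[(a)]
\item Every variable of $\Phi'$ lies in $I$ and in the domain of $\tau$.
\item For each condition $X=s$, the word $\tau(X)$ is the shortlex word for $s$. For each condition $X\neq1$, the word $\tau(X)$ is nonempty.
\item For each equation $Z=XY$, the pair $(Z,XY)$ fits the assigned pattern.
\end{enumerate}
Items (a) and (b) are regular constraints from a fixed family. Item (c) is expressed by the two word equations and the constraints in \eqref{eq:fit}, with new variables $U_i$. So $\Psi_\pi$ has size $O(n)$.

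\smallskip
\emph{3. Soundness.} Take a solution of $\Psi_\pi$. By (a) and Lemmas~\ref{lem:inverse} and~\ref{lem:shortlex}, the value of each variable $X$ of $\Phi'$ represents an element $g_X$ with shortlex word $\tau(X)$, and the value of $\overline X$ represents $g_X^{-1}$. By (b), (c) and Lemma~\ref{lem:product}(i), these elements solve $\Phi'$. Hence $\tau(\Sol(\Psi_\pi))\subseteq\Sol(\Phi)$.

\smallskip
\emph{4. Completeness.} Take a solution of $\Phi$, and extend it as in Step 1 to a solution $X\mapsto g_X$ of $\Phi'$. Consider the sum of
\[
R_t(1,g_X,g_Z)+R_t(g_Z,g_X,1)
\]
over all product equations $Z=XY$ of $\Phi'$. By Lemma~\ref{lem:average}, its integral over $[\frac14,\frac12]$ is at most $2Kq$. So the sum is at most $8Kq$ for some $t$.

Assign the word $W_t(g_X)$ to $X$. This respects the involution by \eqref{eq:inv}, and satisfies (a) and (b) by Lemmas~\ref{lem:inverse} and~\ref{lem:shortlex}. By Lemma~\ref{lem:product}(ii) it satisfies (c) for patterns of total size at most $K'q$, where $K'$ depends only on $(G,S)$. This fixes $K'$. The given solution therefore lies in $\tau(\Sol(\Psi_\pi))$ for some $\pi$.
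\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:CDE} on the systems $\Psi_\pi$ one after another, reusing the work space and a common extended alphabet. Tag the nodes of each automaton with $\pi$. Add a new initial node, joined to each old initial node by a table that sends a new start symbol to the old one. This prints a compact specification of $\bigcup_\pi\Sol(\Psi_\pi)$ in $\NSPACE(n\log n)$. Lemma~\ref{lem:transducer} and Proposition~\ref{prop:main} complete the proof.
\end{proof}

\begin{remark}
The decision problems noted in \cite{CE19} inherit the same bound. Satisfiability and finiteness for word equations are in $\NSPACE(n\log n)$ \cite{DJKT}, and $\Phi$ is solvable exactly when some $\Psi_\pi$ is.

For finiteness, note that in the proof of Lemma~\ref{lem:shortlex} only boundedly many $\nu_i$ take any one value, since $|p_i|$ is within $L$ of $\nu_i$. We may thus forbid long runs of empty outputs, which makes $\tau$ finite-to-one. A solution of $\Phi$ then leaves finitely many words for the original, generator and prefix variables, and \eqref{eq:fit} bounds the lengths of all other variables. So $\Phi$ has infinitely many solutions exactly when some $\Psi_\pi$ does.
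\end{remark}

\appendix

\section{Additional material for Section~\ref{sec:EDT0L}}\label{app:EDT0L}

\begin{proof}[Proof of Lemma~\ref{lem:transducer}]
The new alphabet consists of the output letters, a new start symbol, a dead letter $\bot$, and the triples $[p,c,q]$, where $c\in C$ and $p,q$ are states of the transducer. All new tables fix the letters not mentioned below.

A \emph{lift} of a table $h$ sends each $[p,c,q]$ with $h(c)=d_1\cdots d_l$ to some word
\[
[p,d_1,r_1][r_1,d_2,r_2]\cdots[r_{l-1},d_l,q].
\]
If $l=0$, the image is the empty word when $p=q$, and is $\bot$ otherwise. Replace each edge of the old automaton by parallel edges carrying all lifts of its table.

Add a new initial node, joined to the old initial nodes by the tables that send the new start symbol to some $[p_0,c_0,f]$, where $p_0$ is the initial state and $f$ is a final state. Add a new final node, reached from the old final nodes by all tables that send each $[p,c,q]$ either to $\bot$ or to the output of a transition from $p$ to $q$ reading $c$. The new specification is compact. It can be printed by holding one old edge at a time and enumerating the $O(n)$ choices that define a new table.

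Consider a derivation that never produces $\bot$. At each stage the states in consecutive triples match, and the middle letters spell the corresponding stage of an old derivation. So the final word is the output of an accepting path whose input lies in $\mathcal L$, and it belongs to $\tau(\mathcal L)$.

Conversely, suppose that $h_1,\dots,h_k$ derive a word $w\in\mathcal L$ in the domain of $\tau$. Call $[p,c,q]$ \emph{good at stage $j$} if $h_k(\cdots h_{j+1}(c))$ is the input of a path from $p$ to $q$. Some $[p_0,c_0,f]$ is good at stage $0$. By cutting such paths into pieces, we find a lift of $h_j$ that sends every triple good at stage $j-1$ to a product of triples good at stage $j$. Each triple good at stage $k$ comes from a transition. We thus derive the output of some accepting path with input $w$. Since the transducer is functional, this output is $\tau(w)$.
\end{proof}

\section{Additional material for Section~\ref{sec:hyp}}\label{app:hyp}

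\begin{proof}[Proof of Lemma~\ref{lem:centre}]
Put $r=(y|z)_x$, a multiple of $\frac12$ between $0$ and $d(x,y)$. Let $c$ be the vertex at distance $\lfloor r\rfloor$ from $x$ on a geodesic to $y$, so that $(x|y)_c=0$. Since $d(y,z)=d(x,y)+d(x,z)-2r$, inequality \eqref{eq:four} with $u=c$ and $v=z$ gives
\[
d(c,z)\leq d(x,z)-r+\tfrac12+2\delta.
\]
Together with $d(x,c)\leq r$ and $d(y,c)\leq d(x,y)-r+\frac12$, this shows that $(x|z)_c$ and $(y|z)_c$ are at most $\delta+\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visual}]
The upper bound is immediate. The lower bound is a chain argument of the kind introduced by Frink \cite{Frink}. Write $q=q_u$. By \eqref{eq:hyp}, used at most twice, the value of $q$ on the ends of a sequence of at most three steps is at most twice its largest value on a step.

We show by induction on $k$ that $q(x_0,x_k)\leq2s$, where $s=\sum_{i=1}^kq(x_{i-1},x_i)$. Choose $j$ so that the summands before the $j$th total at most $s/2$, and so do the summands after it. By induction, $q(x_0,x_{j-1})\leq s$ unless $j=1$, and $q(x_j,x_k)\leq s$ unless $j=k$. Also $q(x_{j-1},x_j)\leq s$. So $x_0$ is joined to $x_k$ by at most three steps of value at most $s$, and $q(x_0,x_k)\leq2s$.
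\end{proof}

\end{document}
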